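\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[ruled,linesnumbered,noline,noend]{algorithm2e}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\e}{\varepsilon}
\newcommand{\fa}{\{f=a\}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{A Short Proof of the Sample Complexity\\ of Level Set Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the general sample complexity bound of Bachoc, Cesari and Gerchinovitz for Bisect and Approximate algorithms, which locate a level set of a black-box function by sequential queries. The proof rests on one double inclusion and the pigeonhole principle. It yields the original constant, which we show to be optimal. We then deduce their rates for H\"older, gradient-H\"older and convex functions without using covering numbers.
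\end{abstract}

\section{INTRODUCTION}

Write $D=[0,1]^d$. Given a function $f\colon D\to\R$ and a level $a\in\R$, the task is to locate
\[
\fa := \{x\in D : f(x)=a\}.
\]

\paragraph{Setting: Sequential Queries.}
In round $n=1,2,\dots$, an algorithm chooses $x_n\in D$, observes $f(x_n)$, and outputs a set $S_n\subseteq D$. Its choices and outputs are deterministic functions of the values it has already seen.

\paragraph{Learning Goal.}
We use the criterion of \citet{BCG}, a paper that we call BCG below.

\begin{definition}[$\e$-approximation]
A set $S$ is an \emph{$\e$-approximation} of $\fa$ if
\[
\fa\subseteq S\subseteq\{|f-a|\le\e\}.
\]
\end{definition}

The \emph{sample complexity} is the number of queries from which every output is an $\e$-approximation. The main theorem of BCG (their Theorem~2) bounds it, for every Bisect and Approximate (BA) algorithm, by a sum of packing numbers. All their upper bounds on sample complexity are derived from that theorem.

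\paragraph{Main Contributions and Outline of the Paper.}
\begin{itemize}
\item In Section~\ref{s:ba} we prove the main theorem of BCG, with its constant $4^d$, in three paragraphs and with no auxiliary lemma. The original statement needs a correction when $\e$ is large. Our version covers exactly the cases in which it is true (Remark~\ref{r:large}).
\item In Section~\ref{s:holder} we recover the optimal worst-case rates for H\"older and gradient-H\"older functions by one argument. The constants in the upper bounds improve by a factor $4^d$.
\item In Section~\ref{s:adapt} we recover the faster rates for favorable functions. For convex functions, a single homothety replaces the spherical geometry of BCG (their Section~F.2).
\end{itemize}
The lower bounds are proved in the Supplementary Material. No proof relies on a result of BCG.

\paragraph{Related Works.}
The algorithms and the rates are due to BCG, who build on branch-and-bound methods for optimization \citep{Per,Munos,LC}. We know of no other proof of their main theorem, and we keep their plan: the level set is never discarded, and the surviving cubes give packings. They carry it out through three separate accuracy arguments and a partition of the cubes into $2^d$ separated families, built by induction over the coordinates (their Claim~1). Here the inclusion~\eqref{e:sandwich} does the work of all three arguments. The families are residue classes modulo~$2$, so they need no construction.

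The tools are classical. Comparing grid counts with packing numbers is standard for box dimensions \citep[Chapter~3]{Falconer}. For optimization, \citet{BCGcert} count cells through representatives that are assumed to be separated. For noisy level set estimation, \citet{CHP} control adaptive refinement under the assumption $\vol\{|f-a|\le r\}=O(r)$. We derive this estimate from convexity, using the homothety familiar from the center of gravity method \citep[Section~2.1]{Bubeck}. Like those of BCG, our lower bounds hide a bump from the algorithm, as in \citet[Theorem~3.2]{GKKW}.

\paragraph{Additional Notation.}
Distances are in the sup-norm unless stated otherwise. The \emph{packing number} $\cN(E,r)$ is the largest size of a subset of $E$ whose points are at pairwise distances greater than $r$. It is nonincreasing in $r$. We write $o=(\frac12,\dots,\frac12)$ for the center of $D$. Empty sums are zero.

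\section{BA ALGORITHMS \& THEIR ANALYSIS}
\label{s:ba}

In this section, we recall the BA algorithms and prove the main theorem.

\begin{definition}[Dyadic cubes]
The \emph{cube} of \emph{depth} $i\ge0$ and \emph{index} $m\in\{0,\dots,2^i-1\}^d$ is $2^{-i}(m+D)$. Its \emph{children} are the $2^d$ cubes of depth $i+1$ that it contains.
\end{definition}

A BA algorithm (Algorithm~\ref{a:ba}) has a number $k\ge1$ of queries per cube and two tolerances $b,\beta>0$. The rules for choosing query points and approximators are arbitrary. Put
\[
r_i := b\,2^{-\beta i}, \qquad E_i := \{|f-a|\le 2r_i\}.
\]

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{Bisect and Approximate (BCG)}\label{a:ba}
\KwIn{$a,k,b,\beta$}
$\cC_0\gets\{D\}$, \ $g_D\equiv a$\;
\For{$i=1,2,\dots$}{
  $S(i)\gets\bigcup_{C\in\cC_{i-1}}\{x\in C: |g_C(x)-a|\le r_{i-1}\}$\;
  \ForEach{\textup{child $C$ of a cube of $\cC_{i-1}$}}{
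    query $f$ at $k$ points of $C$, and output $S(i)$ after each query\;
    choose an approximator $g_C\colon C\to\R$\;
  }
  $\cC_i\gets$ the set of these children $C$ such that $|g_C(x)-a|\le r_i$ for some $x\in C$\;
}
\end{algorithm}

We say that the children examined in iteration $i$ are \emph{tested}, and that the cubes of $\cC_i$ are \emph{kept}.

\begin{definition}[Accuracy]
The approximators are \emph{$(b,\beta)$-accurate} if $|g_C-f|\le r_i$ on $C$ for every tested cube $C$ of depth $i\ge1$.
\end{definition}

\begin{theorem}[Theorem~2 of BCG]
\label{t:main}
Run a BA algorithm with $(b,\beta)$-accurate approximators on any function $f\colon D\to\R$ with $\fa\ne\varnothing$. Fix $\e>0$; if $\e\ge2b$, assume that $|f-a|\le\e$ on $D$. Let $i(\e):=\lceil\beta^{-1}\log_2(2b/\e)\rceil$ and
\[
q(\e):=2^dk\sum_{i=0}^{i(\e)-1}|\cC_i|,
\qquad
n(\e):=4^dk\sum_{i=0}^{i(\e)-1}\lim_{\delta\to1^-}\cN(E_i,\delta2^{-i}).
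\]
Then $S_n$ is an $\e$-approximation of $\fa$ for all $n>q(\e)$, and $q(\e)\le n(\e)$.
\end{theorem}

\begin{proof}
For a tested cube $C$ of depth $i\ge1$, let $T_C:=\{x\in C:|g_C(x)-a|\le r_i\}$. The cube is kept exactly when $T_C\neq\varnothing$, and $S(i+1)$ is the union of these sets. Since $|g_C-f|\le r_i$ on $C$,
\begin{equation}
\label{e:sandwich}
C\cap\fa\;\subseteq\;T_C\;\subseteq\;C\cap E_i .
\end{equation}
If a cube meets $\fa$, then so do its ancestors, and by~\eqref{e:sandwich} none of these cubes is discarded. So the run never stops, and taking unions in~\eqref{e:sandwich} gives
\begin{equation}
\label{e:output}
\fa\subseteq S(i+1)\subseteq E_i \qquad (i\ge1).
\end{equation}

Iteration $i+1$ makes $2^dk|\cC_i|$ queries. Hence, if $\e<2b$ and $n>q(\e)$, then $S_n=S(i+1)$ for some $i\ge i(\e)\ge1$. As $2r_i\le\e$, this set is an $\e$-approximation by~\eqref{e:output}. If $\e\ge2b$, every superset of $\fa$ in $D$ is an $\e$-approximation, and this includes $S(1)=D$ and all later outputs.

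By~\eqref{e:sandwich}, each $C\in\cC_i$ contains a point $x_C\in E_i$ (for $i=0$, take a point of $\fa$). At least $2^{-d}|\cC_i|$ of these cubes have the same index modulo $2$. The indices of any two of them differ by at least $2$ in some coordinate, so their points $x_C$ are at least $2^{-i}$ apart. Thus $|\cC_i|\le2^d\cN(E_i,\delta2^{-i})$ for every $\delta\in(0,1)$, which gives $q(\e)\le n(\e)$.
\end{proof}

\begin{remark}[Large $\e$]
\label{r:large}
BCG state the theorem without the assumption made for $\e\ge2b$. In that range $n(\e)=0$ and $S_1=D$, so their conclusion for $n=1$ \emph{is} that assumption. It can fail: take $d=1$, $f(x)=x$, $a=0$, $b=1/4$, $\e=1/2$, and linear interpolation, which is exact. Their proof uses here the accuracy of the initial approximator $g_D\equiv a$. If that is counted as a hypothesis, then $|f-a|\le b$ and our assumption holds automatically. Without either assumption, \eqref{e:output} still gives the conclusion for $\e\ge2b$ and all $n>2^dk$.
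\end{remark}

The pigeonhole step loses nothing in general: the bound $n(\e)$ can be attained up to an additive constant (Proposition~\ref{p:sharp} in Section~\ref{s:sharp}). In applications, however, it is easier to bound $|\cC_i|$ directly and use $q(\e)$.

\begin{corollary}
\label{c:growth}
In Theorem~\ref{t:main}, suppose that $\e<2b$ and that $|\cC_i|\le A\,2^{si}$ for all $i\ge0$, where $s\ge0$. Then $S_n$ is an $\e$-approximation of $\fa$ as soon as
\[
n>2^dkA\,i(\e)\quad\text{if }s=0,
\qquad\qquad
n>\frac{2^dkA}{1-2^{-s}}\Bigl(\frac{2b}{\e}\Bigr)^{s/\beta}\quad\text{if }s>0.
\]
\end{corollary}

\begin{proof}
Sum the geometric series in $q(\e)$ and use $2^{i(\e)-1}\le(2b/\e)^{1/\beta}$.
\end{proof}

For bounded $f$, these bounds extend to all $\e>0$ if we replace $i(\e)$ by $\max\{1,i(\e)\}$ and $2b$ by $M:=\max\{2b,\sup|f-a|\}$. Indeed, all outputs are correct when $\e\ge M$. When $2b\le\e<M$, the new thresholds are at least $2^dk$ because $A\ge|\cC_0|=1$, so Remark~\ref{r:large} applies. We therefore state the remaining upper bounds for $\e<2b$.

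\section{H\"OLDER AND $\nabla$-H\"OLDER FUNCTIONS}
\label{s:holder}

In this section, we treat together the two smoothness classes of BCG.

\begin{definition}[Smoothness classes]
Let $c>0$ and $\gamma\in(0,1]$. A function $f$ is \emph{$(c,\gamma)$-H\"older} if $|f(x)-f(y)|\le c\norm{x-y}_\infty^\gamma$ on $D$. It is \emph{$(c,\gamma)$-gradient-H\"older} if it extends to a $C^1$ function on $\R^d$ and $\norm{\nabla f(x)-\nabla f(y)}_\infty\le c\norm{x-y}_\infty^\gamma$ on $D$.
\end{definition}

For the first class, the instance BAH takes $(k,b,\beta)=(1,c,\gamma)$, and $g_C$ is the constant value of $f$ at the center of $C$. For the second, the instance BAG takes $(k,b,\beta)=(2^d,cd,1+\gamma)$, and $g_C$ is the multilinear interpolant of $f$ at the vertices of $C$.

\begin{lemma}
\label{l:accurate}
The approximators of BAH and BAG are $(b,\beta)$-accurate on their respective classes.
\end{lemma}

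\begin{proof}
For BAH this is the H\"older condition. For BAG, let $C$ have side $\ell$ and fix $x\in C$. We use the usual probabilistic form of the interpolant: $g_C(x)=\E f(V)$, where $V$ is a random vertex of $C$ with independent coordinates and mean $x$. By the mean value theorem,
\[
|g_C(x)-f(x)|=\bigl|\E[f(V)-f(x)-\nabla f(x)\cdot(V-x)]\bigr|\le c\ell^\gamma\,\E\norm{V-x}_1\le cd\,\ell^{1+\gamma}. \qedhere
\]
\end{proof}

\begin{theorem}[Theorems~3 and~4 of BCG]
\label{t:rates}
Let $\cF$ be the set of functions with $\fa\ne\varnothing$ in one of the two classes, and let $(k,b,\beta)$ be the parameters of the corresponding instance.
\begin{enumerate}
\item For $f\in\cF$ and $\e<2b$, this instance outputs an $\e$-approximation for all $n>2^{d+1}k(2b/\e)^{d/\beta}$.
\item There is $\kappa=\kappa(d,c,\gamma)>0$ such that, whenever $1\le n<\kappa\,\e^{-d/\beta}$, the output $S_n$ of any deterministic algorithm fails to be an $\e$-approximation for some $f\in\cF$.
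\end{enumerate}
\end{theorem}

The first part follows from Lemma~\ref{l:accurate} and Corollary~\ref{c:growth} with $A=1$ and $s=d$, since there are only $2^{di}$ cubes of depth $i$. The second part is proved in Section~\ref{s:lower}.

\section{ADAPTIVITY TO FAVORABLE FUNCTIONS}
\label{s:adapt}

In this section, we give two situations in which Corollary~\ref{c:growth} applies with a smaller exponent $s$. In both, we use only that each $C\in\cC_i$ contains a point $x_C\in E_i$.

\subsection{Small Near-Level-Set Dimension}

\begin{proposition}[Corollaries~1 and~2 of BCG]
Suppose that $\fa\neq\varnothing$ and that the approximators are $(b,\beta)$-accurate with $\beta\ge1$. If
\[
\cN(\{|f-a|\le r\},r)\le C^\star r^{-d^\star}\qquad\text{for all }r\in(0,1),
\]
where $d^\star\ge0$, then Corollary~\ref{c:growth} applies with $s=d^\star$ and $A=(B+2)^d\max\{1,C^\star\}$, where $B:=\lceil2b\rceil$.
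\end{proposition}

\begin{proof}
Put $r=B2^{-i}$, so that $E_i\subseteq\{|f-a|\le r\}$. Repeat the pigeonhole argument modulo $B+2$. The selected points $x_C$ are at least $(B+1)2^{-i}>r$ apart, so $|\cC_i|\le(B+2)^d\cN(\{|f-a|\le r\},r)$. This packing number is $1$ if $r\ge1$, and at most $C^\star2^{d^\star i}$ otherwise.
\end{proof}

\subsection{Convex Functions}

BCG call a nonempty level set \emph{$\Delta$-proper}, for $\Delta>0$, if $\min_Df+\Delta\le a\le\min_{\partial D}f$. Our upper bound needs only the first inequality.

\begin{theorem}[Theorem~7 of BCG]
Let $f$ be convex and $(c,\gamma)$-gradient-H\"older, with $\fa\ne\varnothing$ and $\min_Df\le a-\Delta$ for some $\Delta>0$. Let $L$ be a Lipschitz constant of $f$ on $D$. Then, for BAG, Corollary~\ref{c:growth} applies with $s=d-1$ and $A=3d(2b+L)/\Delta$. The sample complexity is thus $O(\e^{-(d-1)/(1+\gamma)})$ if $d\ge2$, and $O(\log(1/\e))$ if $d=1$.
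\end{theorem}

\begin{proof}
We first show that, for all $r>0$,
\begin{equation}
\label{e:volume}
\vol\{|f-a|\le r\}\le3dr/\Delta .
\end{equation}
We may assume that $\lambda:=3r/\Delta<1$. Let $x^\star$ minimize $f$, and put $K:=\{f\le a+r\}$ and $K':=(1-\lambda)K+\lambda x^\star$. By convexity, on $K'$ we have
\[
f\le(1-\lambda)(a+r)+\lambda(a-\Delta)\le a-2r.
\]
Hence $K'\subseteq K$ and $\{|f-a|\le r\}\subseteq K\setminus K'$. The last set has volume $(1-(1-\lambda)^d)\vol K\le d\lambda$, which proves~\eqref{e:volume}.

Since $\beta\ge1$ and $x_C\in E_i$, each $C\in\cC_i$ lies in $\{|f-a|\le(2b+L)2^{-i}\}$. These cubes have disjoint interiors and volume $2^{-di}$, so~\eqref{e:volume} gives $|\cC_i|\le A\,2^{(d-1)i}$.
\end{proof}

For $\gamma=1$ and $d\ge2$, this rate is optimal.

\begin{theorem}[Theorem~5 of BCG]
\label{t:convexlower}
If $1\le n<(8d^{3/4}\sqrt\e)^{1-d}$, then the output $S_n$ of any deterministic algorithm fails to be an $\e$-approximation for some convex $(3,1)$-gradient-H\"older function with a $\frac14$-proper level set.
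\end{theorem}

The proof is in Section~\ref{s:lower}.

\section{CONCLUSION}

The analysis of BA algorithms reduces to the inclusion~\eqref{e:sandwich} and a count of the cubes that meet $E_i$. Counting by residue classes gives the packing bound of BCG (Theorem~\ref{t:main}). Counting all cubes gives the worst-case rates, and counting by volume gives the convex rate.

\paragraph{Future Work.}
The example that makes $4^d$ optimal uses exact approximators. We have not determined the best constant for the particular instance BAG.

\appendix
\begin{center}
\Large\bfseries Supplementary Material
\end{center}

\section{OPTIMALITY OF THE CONSTANT IN SECTION~\ref{s:ba}}
\label{s:sharp}

\begin{proposition}
\label{p:sharp}
Let $f(x)=a+2b(3\norm{x-o}_\infty)^\beta$, and run a BA algorithm that always chooses the restriction of this function to $C$ as $g_C$. Then $n(\e)=4^dk\,i(\e)$ for all $\e<r_1$, and $S_n$ fails to be an $\e$-approximation for some $n\ge n(\e)-4^dk(\lceil1/\beta\rceil+1)$.
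\end{proposition}

\begin{proof}
The set $E_i$ is the ball of center $o$ and radius $2^{-i}/3$. All the limits in $n(\e)$ therefore equal $1$. For $i\ge1$, the $2^d$ cubes of depth $i$ with vertex $o$ meet $\fa$, so they are kept, and they cover $E_i$. Thus iteration $i+1$ makes at least $4^dk$ queries and outputs $\{|f-a|\le r_i\}$, which contains a point where $f-a=r_i$.

Let $J\ge1$ be the largest integer with $r_J>\e$, so that $J\ge i(\e)-\lceil1/\beta\rceil-1$. The last output of iteration $J+1$ is not an $\e$-approximation, and it comes after at least $4^dkJ$ queries.
\end{proof}

\section{LOWER BOUNDS OF SECTIONS~\ref{s:holder} AND~\ref{s:adapt}}
\label{s:lower}

All the lower bounds use the bump $\psi(x):=\max\{0,1-\norm{x}_2^2\}^2$. It is $C^1$ and vanishes outside the open Euclidean unit ball. Inside this ball, its Hessian $8xx^\top-4(1-\norm{x}_2^2)I$ has eigenvalues in $[-4,8]$. Hence $\nabla\psi$ is $8$-Lipschitz on $\R^d$ for the Euclidean norm. Given $\e,\eta>0$ and $z\in D$, put
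\[
\varphi_z(x):=2\e\,\psi\bigl((x-z)/\eta\bigr).
\]

\begin{lemma}
\label{l:hide}
Let $f_0\colon D\to\R$, and let $Z\subseteq\{f_0=a\}$ consist of more than $n$ points at pairwise Euclidean distances at least $2\eta$. Then the output $S_n$ of any deterministic algorithm fails to be an $\e$-approximation for $f_0$, or for $f_0+\varphi_z$ with some $z\in Z$.
\end{lemma}

\begin{proof}
The sets $\{\varphi_z>0\}$, $z\in Z$, are disjoint, so one of them contains none of the first $n$ queries made on $f_0$. For this $z$, the runs on $f_0$ and $f_0+\varphi_z$ give the same $S_n$. An $\e$-approximation must contain $z$ in the first case. It must omit $z$ in the second, where the value at $z$ is $a+2\e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rates}, part 2]
Both $\psi$ and $\nabla\psi$ are bounded and Lipschitz, so both are $\gamma$-H\"older on $\R^d$ for the sup-norm, with a constant $H=H(d)$. By scaling, $a+\varphi_z$ belongs to the given smoothness class when $\eta=(2H\e/c)^{1/\beta}$. The grid $Z=D\cap2\eta\mathbb{Z}^d$ has more than $(2\eta)^{-d}=\kappa\,\e^{-d/\beta}$ points, where $\kappa:=2^{-d}(c/(2H))^{d/\beta}$. Apply Lemma~\ref{l:hide} with $f_0\equiv a$. Each $a+\varphi_z$ has a nonempty level set, because $|Z|\ge2$ and $\varphi_z$ vanishes at the other points of $Z$.
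\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:convexlower}]
As in BCG, take $f_0(x)=a-\frac14+\norm{x-o}_2^2$, whose level set is the Euclidean sphere of center $o$ and radius $\frac12$. Let $\eta=4d^{1/4}\sqrt\e$. The hypothesis reads $1\le n<(2\eta\sqrt d)^{1-d}$, which forces $d\ge2$ and $\eta<\frac12$.

The projection of the sphere onto the first $d-1$ coordinates contains a cube of side $1/\sqrt d$. Lifting a grid of step $2\eta$ from this cube to the sphere gives a set $Z$ as in Lemma~\ref{l:hide}.

It remains to check that the functions of that lemma are admissible. For $z\in Z$, the gradient $\nabla\varphi_z$ has Euclidean Lipschitz constant at most $16\e/\eta^2=1/\sqrt d$, hence sup-norm Lipschitz constant at most $1$. Since $\nabla f_0(x)=2(x-o)$, the gradients of $f_0$ and $f_0+\varphi_z$ are monotone and $3$-Lipschitz. So both functions are convex and $(3,1)$-gradient-H\"older. Both equal $a-\frac14$ at $o$, because $\eta<\frac12$, and both are at least $a$ on $\partial D$. Their level sets are therefore nonempty and $\frac14$-proper.
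\end{proof}

\end{document}
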